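\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fs}{\mathfrak s}
\newcommand{\rmU}{\mathrm U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Piecewise conjugacy and tensor algebras of multivariable dynamical systems on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
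The Davidson--Katsoulis conjecture, that piecewise conjugacy classifies tensor algebras of multivariable dynamical systems, was refuted by Bilich on a singular two-dimensional space. We decide the conjecture on every compact connected manifold. For four or more maps, it holds exactly in dimension at most two and on those orientable three-manifolds whose linking form omits the value $1/2$. Every other manifold carries counterexamples consisting of commuting homeomorphisms, which are smooth if the manifold is.
\end{abstract}

\section{Introduction}

An $n$-variable dynamical system is a compact space $X$ together with continuous maps $\sigma_1,\dots,\sigma_n\colon X\to X$. Davidson and Katsoulis~\cite{DK} attached two algebras to such a system. The \emph{covariance algebra} is obtained by adjoining to $C(X)$ elements $\fs_1,\dots,\fs_n$ with $f\fs_i=\fs_i(f\circ\sigma_i)$. The \emph{tensor algebra} is its universal operator algebra completion in which the row $(\fs_1,\dots,\fs_n)$ is contractive.

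How much of the dynamics do these algebras remember? Systems with isomorphic tensor algebras are \emph{piecewise conjugate}: after a change of coordinates, the two tuples of maps agree locally up to order~\cite[Theorem~3.22]{DK}. Davidson and Katsoulis conjectured the converse~\cite[Conjecture~3.26]{DK} and proved it when $n\le3$ or $\dim X\le1$~\cite[Theorem~3.25]{DK}. Bilich~\cite[Theorem~7.4]{Bil} then found two piecewise conjugate systems of four maps on a two-dimensional compact space with non-isomorphic algebras. His space is assembled from the $2$-skeleton of a $23$-simplex and has infinitely many isolated points. His maps are neither injective nor surjective, and the decisive step is a computer calculation.

This leaves the conjecture open on the usual phase spaces of dynamics, namely manifolds of dimension at least two. We settle it on all compact connected manifolds.

\begin{main}\label{t:A}
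Let $M$ be a compact connected topological manifold, possibly with boundary. Piecewise conjugacy is a complete isomorphism invariant for tensor algebras of $n$-variable systems on $M$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $n\le3$;
\item[(b)] $\dim M\le2$;
\item[(c)] $M$ is an orientable $3$-manifold whose linking form does not take the value $\frac12\in\Q/\Z$.
\end{enumerate}
In these cases, piecewise conjugate systems have completely isometrically isomorphic tensor algebras.

In all other cases, there are two piecewise conjugate $n$-tuples of commuting homeomorphisms of $M$ for which neither the tensor algebras nor the covariance algebras are algebraically isomorphic. If, moreover, $M$ is not an orientable $3$-manifold, there are infinitely many tuples any two of which have these properties. If $M$ is smooth, all the maps can be chosen to be $C^\infty$ diffeomorphisms arbitrarily $C^\infty$-close to the identity.
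\end{main}

For a closed $3$-manifold, (c) says that $H_*(M;\Z)$ has no element of order two. Thus, for each $n\ge4$, the conjecture is true on all compact surfaces, on $S^3$, on the $3$-torus and on lens spaces of odd order. It is false on $\R P^3$, on the other lens spaces of even order, on $S^4$ and on $[0,1]^4$. We do not decide whether the infinite families also exist on orientable $3$-manifolds.

The same method strengthens Bilich's theorem in its original setting and determines the smallest Euclidean space containing a counterexample.

\begin{main}\label{t:B}
For every $n\ge4$, some two-dimensional compact subset of $\R^4$ carries infinitely many pairwise piecewise conjugate $n$-tuples of commuting homeomorphisms whose tensor algebras, and likewise whose covariance algebras, are pairwise algebraically non-isomorphic. On a compact subset of $\R^3$, piecewise conjugate systems always have completely isometrically isomorphic tensor algebras.
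\end{main}

Our starting point is Bilich's winding number obstruction. We read it as a sign homomorphism on the torsion of a certain first homology group. The first new ingredient is a formula which expresses this sign, on an oriented $3$-manifold, through linking numbers. The second is a homotopy-theoretic construction of torsion classes with nonzero sign. No computer calculation is used.

Sections~\ref{s:sign}--\ref{s:construction} are topological. Section~\ref{s:sign} defines the obstruction and shows that it vanishes on surfaces. Section~\ref{s:three} proves the linking formula, and Section~\ref{s:construction} produces nonzero obstructions. Section~\ref{s:mds} passes to dynamical systems and proves the positive statements. Section~\ref{s:realization} realizes the obstructions by commuting homeomorphisms and completes both proofs.

Several other works are closely related. Following Kakariadis and Katsoulis~\cite{KK}, Katsoulis and Ramsey~\cite{KR} classified tensor algebras up to completely isometric isomorphism by unitary equivalence after conjugation. Davidson and Roydor~\cite{DR} extended the one-dimensional case of the conjecture to compact topological graphs, and Frausino, Ng and Sims~\cite{FNS} suggested a cohomological approach to such graphs. Friedman and Park~\cite{FP} found a degree two obstruction in the analogous problem for normal matrix functions without repeated eigenvalues. Finally, the simplicial set of pairs of tuples that agree up to order, which we use in Section~\ref{s:construction}, appears in Sinchuk's work on parametrized symmetric groups~\cite{Sin}, where its fundamental group is studied.

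\section{Preliminaries and notation}

We write $\bar n=\{1,\dots,n\}$. For partitions of $\bar n$, the notation $\cP\preceq\mathcal Q$ means that $\cP$ refines $\mathcal Q$. Let $\rmU(\cP)\subset\rmU(n)$ be the group of unitaries that are block diagonal for $\cP$. The determinants $\det_B$ of the blocks $B\in\cP$ identify $\pi_1\rmU(\cP)$ with $\Z^{\cP}$, and $\pi_2\rmU(\cP)=0$. For $g\in S_n$, the permutation matrix $U_g$ has its ones in the positions $(g(i),i)$.

Triangulations are locally finite, and the vertices of their simplices are compatibly ordered. Barycentric subdivisions are ordered by increasing dimension. We denote the vertices of a simplex by $0,1,2,\dots$, so that, for instance, $(c\cup e)(0123)=c(01)e(123)$. On a triangulated $3$-manifold $N$ without boundary, $\int$ denotes the evaluation of a finitely supported $3$-cochain on the fundamental cycle. It is defined over $\F$ in general, and over $\Z$ and $\Q$ when $N$ is oriented.

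Let $N$ be oriented, and let $\xi,\zeta\in H_1(N;\Z)\cong H^2_c(N;\Z)$ be torsion classes. Represent them by finitely supported integer cocycles $b,e$, and write $b=\delta c$ with $c$ rational and finitely supported. The \emph{linking form} is
\[
\lambda(\xi,\zeta)=\int c\cup e\ \in\Q/\Z .
\]
It is symmetric and bilinear, and it is non-degenerate when $N$ is closed. The linking form of a manifold with boundary is that of its interior. By bilinearity, $\lambda$ omits the value $\frac12$ if and only if all its values have odd order. For closed $N$, this means that $H_1(N;\Z)$ has no element of order two. The group $H_2$ of a closed connected $3$-manifold is free in the orientable case and has torsion subgroup $\Z/2$ otherwise. This gives the reformulation of (c) stated above.

\section{The sign obstruction}\label{s:sign}

\subsection{Admissible maps}

\begin{definition}
A \emph{labelled complex} $(K,g)$ is a locally finite regular CW complex $K$ with a permutation $g_v\in S_n$ at each vertex $v$. For a closed cell $\Delta$, let $\cP(\Delta)$ be the partition of $\bar n$ into orbits of the group generated by all $g_v^{-1}g_{v'}$ with $v,v'\in\Delta$. Put
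\[
\rmU(\Delta)=U_{g_v}\rmU(\cP(\Delta)),
\]
which does not depend on the vertex $v\in\Delta$. A continuous map $u\colon K\to\rmU(n)$ is \emph{admissible} if $u(\Delta)\subset\rmU(\Delta)$ for all $\Delta$.
\end{definition}

On the simplex with vertex set $S_n$, these are the weakly admissible maps of~\cite{Bil}.

Let $C_p(K,g)$ be the group of tuples $\gamma=(\gamma_1,\dots,\gamma_n)$ of finite integer cellular $p$-chains such that, for each $p$-cell $\Delta$, the coefficient $\gamma_i(\Delta)$ depends only on the block of $\cP(\Delta)$ containing $i$. This group is free on the pairs $(\Delta,B)$ with $B\in\cP(\Delta)$. Faces have finer partitions, so the usual boundary makes $C_*(K,g)$ a chain complex. Denote its homology by $H_*(K,g)$.

The \emph{sign} $s\colon C_1(K,g)\to\F$ sends $([v,v'],B)$ to the parity of the permutation $g_v^{-1}g_{v'}|_B$. It vanishes on the boundary of a generator $(\Delta,B)$ of $C_2(K,g)$, because the permutations of $B$ read around $\partial\Delta$ have trivial product. Hence $s$ is defined on $H_1(K,g)$.

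\begin{definition}
A labelled complex is \emph{obstructed} if some torsion class in $H_1(K,g)$ has sign $1$.
\end{definition}

This property is witnessed by an equation $m\gamma=\partial z$ between finite chains. So a complex is obstructed if and only if it has a finite two-dimensional obstructed subcomplex. An obstructed complex remains so when its labels are regarded as elements of a larger symmetric group.

The next statement is a homological form of~\cite[Proposition~4.6]{Bil}, and the winding number argument is taken from there.

\begin{proposition}\label{p:admissible}
A finite labelled complex of dimension at most three has an admissible map if and only if it is not obstructed.
\end{proposition}

\begin{proof}
If $u$ is admissible, then $U_{g_v}^*u(v)$ is diagonal at each vertex. Multiplying $u$ on the right by $e^{iH}$, for a suitable continuous real diagonal matrix function $H$, we may require $u(v)=U_{g_v}$.

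Consider such a map on the $1$-skeleton. Let $w([v,v'],B)\in\R$ be the number of turns made by $\det_B(U_{g_v}^*u)$ along the edge. This path runs from $1$ to the sign of $g_v^{-1}g_{v'}|_B$. Therefore $2w$ is a homomorphism $C_1(K,g)\to\Z$ that reduces to $s$. Every homomorphism reducing to $s$ arises in this way, since the paths in different blocks and on different edges can be chosen independently.

Let $\Delta$ be a $2$-cell with a vertex $v$, and let $B\in\cP(\Delta)$. By multiplicativity of determinants, $\det_B(U_{g_v}^*u)$ has winding number $w(\partial(\Delta,B))$ on $\partial\Delta$. So $u$ extends admissibly over the $2$-skeleton exactly when $w$ vanishes on $\partial C_2(K,g)$. It then extends over the $3$-cells, as $\pi_2\rmU(\cP)=0$.

Thus an admissible map exists if and only if $s\colon C_1/\partial C_2\to\F$ lifts to $\Z$. On a finitely generated abelian group, this happens if and only if $s$ vanishes on torsion. Finally, the torsion of $C_1/\partial C_2$ is that of $H_1(K,g)$, because $C_0$ is torsion-free.
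\end{proof}

\subsection{Surfaces}

\begin{proposition}\label{p:surface}
No labelling of a triangulated connected surface without boundary is obstructed.
\end{proposition}

\begin{proof}
Suppose that $m\gamma=\partial z$ with $m\ge1$. Each $z_i$ is a $2$-cycle modulo $m$. On a connected surface, two such cycles that agree on one triangle agree everywhere. Let $\mathcal Q$ be the finest common coarsening of all $\cP(\Delta)$. It follows that $z_i\equiv z_k\pmod m$ whenever $i,k$ lie in one block of $\mathcal Q$.

Choose an index $i(B)$ in each $B\in\mathcal Q$, and put $\hat z_i=z_{i(B)}$ for $i\in B$. Both $\hat z$ and $(z-\hat z)/m$ belong to $C_2(K,g)$. Replacing $\gamma$ by the homologous cycle $\partial\hat z/m$, we may assume that $\gamma_i$ is the same cycle $\gamma_B$ for all $i\in B$.

Fix a vertex $o$. By connectedness, every $g_o^{-1}g_v$ preserves each $B\in\mathcal Q$. Let $f_B(v)$ be its parity on $B$. Then $s(\gamma)=\sum_B\langle\delta f_B,\gamma_B\rangle=0$.
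\end{proof}

\section{The obstruction on three-manifolds}\label{s:three}

\subsection{A cochain formula for the sign}

For $2$-cochains $b,e$, let $b\cdot e$ be their pointwise product, and put
\[
(b*e)(0123)=b(013)e(123)-b(023)e(012).
\]
Up to signs, these are Steenrod's products $\cup_2$ and $\cup_1$~\cite{St}. We need two of their standard properties.

\begin{lemma}\label{l:cup}
\begin{enumerate}
\item[(1)] If $c$ is a $1$-cochain and $e$ is a $2$-cocycle, then $(\delta c)*e=c\cup e-e\cup c+\delta h$, where $h(012)=c(02)e(012)$.
\item[(2)] If $b,e$ are $2$-cocycles over $\F$, then $b*e+e*b=\delta(b\cdot e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta e=0$, we have
\[
\delta h(0123)=e(123)\bigl(c(13)-c(03)\bigr)+e(012)\bigl(c(03)-c(02)\bigr),
\]
which gives (1). For (2), multiply the equation $b(012)+b(023)=b(013)+b(123)$ by the same equation for $e$.
\end{proof}

For a tuple $b=(b_1,\dots,b_n;b'_1,\dots,b'_n)$ of $2$-cocycles and $g\in S_n$, define cochains over $\F$ by
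\[
\kappa(b)=\sum_{i<k}b_i*b_k+\sum_{j<l}b'_j*b'_l,
\qquad
\eta_g(b)=\sum_{i<k,\ g(i)>g(k)}b_i\cdot b_k .
\]
If $b'_{g(i)}=b_i$ for all $i$, then the pairs not inverted by $g$ cancel in $\kappa(b)$. Lemma~\ref{l:cup}(2) therefore gives
\begin{equation}\label{e:kappa}
\kappa(b)=\delta\eta_g(b)\quad\text{wherever } b'_{g(i)}=b_i\text{ for all }i.
\end{equation}

Let $L$ triangulate a $3$-manifold $N$ without boundary, and assign a permutation $g_t$ to each tetrahedron $t$. This is a labelling of the dual cell complex $L^*$. A \emph{matched $q$-cochain} is a tuple $a=(a_1,\dots,a_n;a'_1,\dots,a'_n)$ of finitely supported $q$-cochains on $L$ such that, for each tetrahedron $t$ and each $i$,
\[
a'_{g_t(i)}=a_i\quad\text{on all $q$-faces of }t.
\]
The $a'_j$ are determined by the $a_i$. They exist exactly when, for each $q$-simplex $\Delta$, the function $i\mapsto a_i(\Delta)$ is constant on the blocks of $\cP(\Delta^*)$. So replacing simplices by dual cells gives an isomorphism
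\[
D\colon\{\text{matched $q$-cochains}\}\longrightarrow C_{3-q}(L^*,g).
\]
It carries $\delta$ to $\pm\partial$ when $N$ is oriented, and over $\F$ for every $N$.

\begin{lemma}\label{l:sign}
If $b$ is a matched $2$-cocycle over $\F$, then $s(Db)=\int\kappa(b)$.
\end{lemma}

\begin{proof}
By~\eqref{e:kappa}, the integral is the sum over all triangles $\Delta$ of $\eta_g(b)(\Delta)+\eta_h(b)(\Delta)$, where $g,h$ label the two tetrahedra containing $\Delta$. Put $A=\{i:b_i(\Delta)=1\}$ and $A'=\{j:b'_j(\Delta)=1\}$. Both $g$ and $h$ restrict to bijections $A\to A'$, and the two summands count their inversions. Their sum is the parity of $g^{-1}h|_A$. This is the contribution of the edge $\Delta^*$ to $s(Db)$.
\end{proof}

\subsection{The linking formula}

If $\gamma=Db$, we write $\gamma'_j$ for the chain dual to $b'_j$.

\begin{theorem}\label{t:linking}
Let $N$ be oriented, and let $\gamma$ represent a torsion class in $H_1(L^*,g)$. Then all $\gamma_i$ and $\gamma'_j$ represent torsion classes in $H_1(N;\Z)$, and
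\[
\frac{s(\gamma)}2=\sum_{i<k}\lambda(\gamma_i,\gamma_k)-\sum_{j<l}\lambda(\gamma'_j,\gamma'_l)\quad\text{in }\Q/\Z.
\]
In particular, if $\lambda$ omits the value $\frac12$, then no labelling of $L^*$ is obstructed.
\end{theorem}

\begin{proof}
Write $\gamma=Db$. Since its class is torsion, $b=\delta c$ for a rational matched cochain $c$. This proves the first claim. Consider the rational numbers $\ell_{ik}=\int c_i\cup b_k$ and $\ell'_{jl}=\int c'_j\cup b'_l$. We have
\begin{equation}\label{e:symmetric}
\sum_{i\ne k}\ell_{ik}=\sum_{j\ne l}\ell'_{jl},
\end{equation}
because on each tetrahedron the two integrands consist of the same terms.

The identity $\delta(c_k\cup c_i)=b_k\cup c_i-c_k\cup b_i$ and Lemma~\ref{l:cup}(1) give $\ell_{ik}-\ell_{ki}=\int b_i*b_k$. Hence
\[
2\sum_{i<k}\ell_{ik}=\sum_{i\ne k}\ell_{ik}+\sum_{i<k}\int b_i*b_k .
\]
Subtract the primed version of this equality and use~\eqref{e:symmetric}. We find that $2(\sum_{i<k}\ell_{ik}-\sum_{j<l}\ell'_{jl})$ is an integer whose parity is $\int\kappa(b)$. Lemma~\ref{l:sign} now gives the formula.

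If $\lambda$ omits $\frac12$, the right-hand side of the formula has odd order, so $s(\gamma)=0$.
\end{proof}

\section{Construction of obstructed labellings}\label{s:construction}

In this section $n=4$. We obtain labellings from maps into a universal space.

\subsection{Tuples that agree up to order}

Fix $m\ge2$. Let $T$ be the nerve of the group $\Z/m$, and let $T_1\subset T$ be the simplicial circle generated by the edge $1\in\Z/m$. We use the same letter for a simplicial set and its realization, and we use normalized cochains. Let $a\in C^1(T;\Z)$ assign to a residue its representative in $\{0,\dots,m-1\}$. Then $b=\delta a/m$ is an integer cocycle vanishing on $T_1$. The boundary map identifies $\pi_2(T,T_1)$ with $m\Z\subset\pi_1T_1$, and $b$ takes the value $1$ on the generator $m$.

For $g\in S_4$, define $\iota_g\colon T^4\to T^4\times T^4$ by $\iota_g(t)=(t;t')$ with $t'_{g(i)}=t_i$. Put
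\[
Y=\bigcup_{g\in S_4}\iota_g(T^4),\qquad Y_1=\bigcup_{g\in S_4}\iota_g(T_1^4).
\]
Pulling back $a$ and $b$ along the eight projections gives tuples of cochains on $Y$, again denoted by $a$ and $b$. By~\eqref{e:kappa}, $\kappa=\kappa(b)$ is a cocycle on $Y$.

Suppose that $N$ is a triangulated $3$-manifold without boundary and that $f\colon N\to Y$ equals the base point outside a compact set. By simplicial approximation for simplicial sets~\cite{Kan,Jar}, a compactly supported homotopy makes $f$ simplicial on an iterated barycentric subdivision $L$. Label each tetrahedron by some $g$ such that $f$ maps it into $\iota_g(T^4)$. Then
\begin{equation}\label{e:pullback}
f^*a\text{ and }f^*b\text{ are matched cochains, and }\delta f^*a=mf^*b.
\end{equation}

To construct such maps we need information on homotopy groups. Put
\[
\Lambda=\Bigl\{\mu=(\mu_1,\dots,\mu_4;\mu'_1,\dots,\mu'_4)\in\Z^8:\sum\mu_i=\sum\mu'_j\Bigr\}.
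\]
Let $e_{ij}\in\Lambda$ have $\mu_i=\mu'_j=1$ and all other entries zero. The next lemma is the step that requires four maps. Its proof adapts Bj\"orner's shelling of Coxeter complexes~\cite{Bj}.

\begin{lemma}\label{l:coxeter}
The inclusion $Y_1\subset(\R/\Z)^8$ identifies $\pi_1Y_1$ with $\Lambda$, and $\pi_2Y_1=0$.
\end{lemma}

\begin{proof}
The space $Y_1$ lies in the torus $(\Lambda\otimes\R)/\Lambda$. It suffices to show that its preimage in $\Lambda\otimes\R$ is $2$-connected. Let $V\subset\R^4$ be the hyperplane of vectors with sum zero, and let $G=(V\cap\Z^4)\rtimes S_4$ be the affine Weyl group of type $\widetilde A_3$. Splitting off the diagonal line, we can write the preimage as $\R\times\Gamma$, where
\[
\Gamma=\{(x,x')\in V\times V:x'\in Gx\}.
\]

We use the following standard facts~\cite{Hum}. A closed alcove $C\subset V$ is a tetrahedron meeting each orbit exactly once. The stabilizer of $x\in C$ is the subgroup $G_{J(x)}$ generated by the set $J(x)$ of reflections in the walls of $C$ through $x$. Each coset $hG_J$ has a unique shortest element, and this element is $h$ if and only if $J$ contains no right descent of $h$.

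Thus $\Gamma$ is the locally finite union of the tetrahedra $C_{h,h'}=\{(hx,h'x):x\in C\}$ with $h,h'\in G$. A point $(hx,h'x)$ belongs to $C_{k,k'}$ exactly when $k\in hG_{J(x)}$ and $k'\in h'G_{J(x)}$. Enumerate the tetrahedra so that the sum of the lengths of $h$ and $h'$ does not decrease. Then $(hx,h'x)$ lies in a tetrahedron preceding $C_{h,h'}$ if and only if $J(x)$ contains a right descent of $h$ or of $h'$.

Consequently, each tetrahedron after the first is attached along a nonempty union of its triangular faces. Such a union is a disc or the whole boundary. Every finite stage is therefore homotopy equivalent to a wedge of $3$-spheres, and $\Gamma$ is $2$-connected.
\end{proof}

To keep track of signs, we use the principal $K(\F,2)$-fibration $\widehat Y\to Y$ classified by $\kappa$ (see~\cite{May}). A $q$-simplex of $\widehat Y$ is a pair $(y,\eta)$, where $y$ is a $q$-simplex of $Y$ and $\eta\in C^2(\Delta^q;\F)$ satisfies $\delta\eta=y^*\kappa$. Embed $Y_1$ in $\widehat Y$ by taking $\eta=0$. By~\eqref{e:kappa}, the cochain $\eta_g(b)$ defines a lift
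\[
\hat\iota_g\colon(T^4,T_1^4)\to(\widehat Y,Y_1).
\]

Write $\Pi=\pi_2(\widehat Y,Y_1)$ multiplicatively. The group $\Lambda$ acts on $\Pi$ by automorphisms, and the boundary map $\partial\colon\Pi\to\Lambda$ satisfies the crossed module identities~\cite{BHS}
\begin{equation}\label{e:crossed}
\partial(\mu\cdot d)=\partial d,\qquad dd'd^{-1}=(\partial d)\cdot d'.
\end{equation}
The kernel of $\partial$ is central, and it equals $\pi_2\widehat Y$ by Lemma~\ref{l:coxeter}. Let $\eps\in\pi_2\widehat Y$ be the image of the generator of $\pi_2$ of the fibre. It is $\Lambda$-invariant, and $\eps^2=1$.

If $g(i)=j$, the restriction of $\hat\iota_g$ to the $i$th coordinate axis depends only on $i$ and $j$, since $\eta_g(b)$ vanishes there. Let $d_{ij}\in\Pi$ be the image of the generator of $\pi_2(T,T_1)$ under this restriction. Then $\partial d_{ij}=me_{ij}$.

\begin{lemma}\label{l:relations}
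There is a $\Lambda$-invariant element $\alpha\in\pi_2\widehat Y$ such that
\[
\mu\cdot d_{ij}=d_{ij}\,\alpha^{\mu_i-\mu'_j}\quad(\mu\in\Lambda),
\qquad d_{12}d_{11}=\eps\,d_{11}d_{12},\qquad\alpha^m=\eps.
\]
\end{lemma}

\begin{proof}
The group $\pi_2(T^4,T_1^4)$ embeds in the abelian group $\pi_1T_1^4$, so the latter acts trivially on it. Applying the maps $\hat\iota_g$ with $g(i)=j$, we see that $d_{ij}$ is fixed by $e_{ij}$ and by all $e_{kl}$ with $k\ne i$, $l\ne j$. These vectors generate $\{\mu\in\Lambda:\mu_i=\mu'_j\}$. Hence $\mu\cdot d_{ij}$ depends only on $r=\mu_i-\mu'_j$. Denote it by $d_{ij}(r)$.

Let $i\ne k$ and $j\ne l$. Choose $g$ with $g(i)=j$ and $g(k)=l$, and put $h=g\circ(i\,k)$. Embed $T$ in $T^4$ diagonally in the coordinates $i,k$, with the other coordinates at the base point. The generator of $\pi_2(T,T_1)$ goes to the product of the $i$th and $k$th generators. On this copy of $T$ we have $\iota_g=\iota_h$. Exactly one of $g,h$ inverts the pair $\{i,k\}$, so the two lifts differ by the cocycle $b\cdot b=b$ over $\F$. As $b$ is $1$ on the generator,
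\begin{equation}\label{e:exchange}
d_{ij}d_{kl}=\eps\,d_{il}d_{kj}.
\end{equation}

Apply to~\eqref{e:exchange} an element $\mu\in\Lambda$ with $\mu_i=r$, $\mu_k=\mu'_j=0$ and $\mu'_l=-r'$. We obtain
\[
d_{ij}(r)d_{kl}(r')=\eps\,d_{il}(r+r')d_{kj}.
\]
In particular, $d_{ij}(r+1)d_{kl}(r')=d_{ij}(r)d_{kl}(r'+1)$. The elements $\alpha_{ij}(r)=d_{ij}(r)^{-1}d_{ij}(r+1)$ lie in $\ker\partial$ and are central. So $\alpha_{ij}(r)=\alpha_{kl}(r')$ for all $r,r'$ whenever $i\ne k$ and $j\ne l$. Given any two index pairs, there is a third that differs from each of them in both entries. Thus all $\alpha_{ij}(r)$ equal a single element $\alpha$. The group $\Lambda$ only shifts $r$, so it fixes $\alpha$. This proves the first formula.

Next, \eqref{e:exchange} gives $d_{i2}^{-1}d_{i1}=\eps\,d_{k1}d_{k2}^{-1}$ for $i\ne k$. Using this three times,
\[
d_{12}^{-1}d_{11}=\eps\,d_{21}d_{22}^{-1}=d_{32}^{-1}d_{31}=\eps\,d_{11}d_{12}^{-1},
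\]
which is the second formula. Finally, \eqref{e:crossed} yields
\[
\eps\,d_{11}=d_{12}d_{11}d_{12}^{-1}=(me_{12})\cdot d_{11}=d_{11}\alpha^m.\qedhere
\]
\end{proof}

\subsection{Orientable manifolds}

\begin{theorem}\label{t:orientable}
Let $N$ be a connected oriented $3$-manifold without boundary whose linking form takes the value $\frac12$. Then $N$ has an obstructed labelled cell decomposition with labels in $S_4$.
\end{theorem}

\begin{proof}
Choose torsion classes $\xi,\zeta$ with $\lambda(\xi,\zeta)=\frac12$, and let $m$ annihilate both. On a triangulation of $N$, choose finitely supported integer $2$-cocycles $x,y$ dual to $\xi,\zeta$, and finitely supported integer $1$-cochains $p,q$ with $\delta p=mx$ and $\delta q=my$. Since $\lambda(\xi,\zeta)+\lambda(\zeta,\xi)=0$ in $\Q/\Z$,
\begin{equation}\label{e:vanish}
\int(p\cup y+q\cup x)\equiv0\pmod m.
\end{equation}

We build a map $f\colon N\to Y$ skeleton by skeleton, using constant maps wherever the data vanish. Project the elements of Lemma~\ref{l:relations} to $\pi_2(Y,Y_1)$, keeping their names. There $\eps$ becomes trivial. So $d_{11},d_{12},\alpha$ generate an abelian group, and $\alpha^m=1$.

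Send all vertices to the base point. Send each edge to a loop in $Y_1$ of class
\[
\mu(01)=p(01)e_{11}+q(01)e_{12}.
\]
The boundary of a triangle then has class $mx(012)e_{11}+my(012)e_{12}$. We can therefore extend $f$ over the triangle so that it represents
\[
E(012)=d_{11}^{\,x(012)}d_{12}^{\,y(012)}\in\pi_2(Y,Y_1).
\]
By the homotopy addition lemma~\cite{BHS}, the boundary of a tetrahedron represents a product of the four elements $\mu(01)\cdot E(123)$, $E(023)^{-1}$, $E(013)$ and $E(012)^{-1}$. Lemma~\ref{l:relations} gives
\[
\mu(01)\cdot E(123)=E(123)\,\alpha^{q(01)x(123)+p(01)y(123)}.
\]
All the factors commute, and $x,y$ are cocycles. So the product is $\alpha^{(p\cup y+q\cup x)(0123)}$. This is also the class of the boundary in $\pi_2Y$, since $\pi_2Y$ embeds in $\pi_2(Y,Y_1)$ by Lemma~\ref{l:coxeter}.

Integration identifies $H^3_c(N;\Z/m)$ with $\Z/m$. By~\eqref{e:vanish}, there is a finitely supported $2$-cochain $e$ with $\delta e\equiv p\cup y+q\cup x\pmod m$. Replace $E$ by $E\alpha^{-e}$. As $\alpha$ is $\Lambda$-invariant, the boundary of every tetrahedron becomes null-homotopic, and $f$ extends to $N$.

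Make $f$ simplicial and label as in~\eqref{e:pullback}. Then $\gamma=Df^*b$ represents a torsion class. The eight coordinates of $f$ represent the classes of $(p+q,0,0,0;p,q,0,0)$ in $H^1_c(N;\Z/m)$. The coordinates of $f^*b$ represent their integral Bocksteins. Hence the classes of $(\gamma_i;\gamma'_j)$ are
\[
(\xi+\zeta,0,0,0;\ \xi,\zeta,0,0).
\]
Theorem~\ref{t:linking} gives $s(\gamma)/2=-\lambda(\xi,\zeta)=\frac12$ in $\Q/\Z$.
\end{proof}

\subsection{Non-orientable manifolds}

The \emph{open solid Klein bottle} is the mapping torus of a reflection of $\R^2$. Equivalently, it is the product of an open M\"obius band with $\R$.

\begin{theorem}\label{t:klein}
The open solid Klein bottle $N$ has an obstructed labelled cell decomposition with labels in $S_4$.
\end{theorem}

\begin{proof}
Take $m=2$, and let $F\cong\R^2$ be a fibre of the mapping torus.

\emph{The map.} The one-point compactification $N^+$ is obtained from the sphere $F^+$ by attaching a $3$-cell along a map of degree two. Remove a small open ball $O$ from this cell. What remains is the mapping cylinder of a degree two map $\partial O\to F^+$. Since $\alpha^2=\eps$ in $\pi_2\widehat Y$, this cylinder has a based map to $\widehat Y$ that represents $\alpha$ on $F^+$ and sends $\partial O$ into the fibre over the base point, representing the generator of its $\pi_2$. Project to $Y$ and extend by a constant over $O$. This gives a based map $f\colon N^+\to Y$.

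On $\widehat Y$, the pullback of $\kappa$ is the coboundary of the tautological cochain $\eta$, which restricts to the fundamental class of the fibre. Therefore the value of $f^*\kappa$ on the mod $2$ fundamental class of $N^+$ equals the value of $\eta$ on $\partial O$, which is $1$.

Deform $f$ to be constant near infinity. Start from a triangulation of $N$ in which $F$ is a subcomplex, and make $f$ simplicial on an iterated barycentric subdivision $L$, subdividing at least once. Label as in~\eqref{e:pullback}, and abbreviate $f^*a,f^*b$ to $a,b$. Then $\delta a=2b$, and Lemma~\ref{l:sign} gives
\begin{equation}\label{e:odd}
s(Db)=1.
\end{equation}

\emph{The torsion class.} The plane $F$ is two-sided. Put $\omega(01)=1$ if the edge $01$ starts in $F$ and leaves it on the positive side, and put $\omega(01)=0$ otherwise. In every simplex of $L$, the vertices lying in $F$ come first and span its intersection with $F$. Hence $\omega$ is a cocycle, and $\omega(01)\omega(12)=0$ on every triangle.

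Orient $N\setminus F$, and give the vertices in $F$ the local orientation coming from the negative side. The local orientations at the ends of an edge disagree exactly when $\omega=1$. Orient each dual cell $\Delta^*$ using the local orientation at the first vertex of $\Delta$. Then, up to an overall sign, $\partial Da$ is dual to the twisted coboundary
\[
(-1)^{\omega(01)}a(12)-a(02)+a(01)=2(b-\omega\cup a)(012).
\]
Here $\omega\cup a$ is formed coordinatewise, and it is matched. Thus $\gamma=D(b-\omega\cup a)$ is an integer chain such that $2\gamma$ is a boundary.

\emph{Its sign.} We now work over $\F$, where $a$ and $\omega\cup a$ are cocycles. Let $c,c'$ be two coordinates of $a$. From $\omega(01)\omega(12)=0$ we get $\omega(01)\omega(02)=\omega(01)$, and so
\[
\bigl((\omega\cup c)*(\omega\cup c')\bigr)(0123)=\omega(01)c'(12)c(23)=(\omega\cup c'\cup c)(0123).
\]
The integral of this cochain is zero, because the class of $c$ lies in $H^1_c(N;\F)\cong H_2(N;\F)=0$. Lemma~\ref{l:sign} gives $s(D(\omega\cup a))=0$. Together with~\eqref{e:odd}, this shows that $s(\gamma)=1$.
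\end{proof}

\section{Multivariable dynamical systems}\label{s:mds}

\subsection{Piecewise and unitary equivalence}

We denote the covariance algebra of $(X,\sigma)$ by $\cA_0(X,\sigma)$. Its representations that restrict to $*$-representations of $C(X)$ and make $(\fs_1,\dots,\fs_n)$ a row contraction are called \emph{row-contractive}. The tensor algebra $\cA(X,\sigma)$ is the universal operator algebra for these representations.

\begin{definition}
Let $\sigma,\tau$ be $n$-variable systems on $X$. They are \emph{piecewise equivalent} if $X$ has an open cover $(W_g)_{g\in S_n}$ with $\tau_{g(i)}=\sigma_i$ on $W_g$ for all $i$. A \emph{unitary equivalence} from $\sigma$ to $\tau$ is a continuous map $u\colon X\to\rmU(n)$ such that $\tau_j(x)=\sigma_i(x)$ whenever $u_{ji}(x)\ne0$. The systems are \emph{piecewise conjugate}, respectively \emph{unitarily equivalent after conjugation}, if $\sigma$ and $\varphi^{-1}\tau\varphi$ are so equivalent for some homeomorphism $\varphi$ of $X$.
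\end{definition}

These are equivalence relations. A unitary equivalence $u$ induces a completely isometric isomorphism of tensor algebras, which fixes $C(X)$ and sends $\fs_i$ to $\sum_j\fs_ju_{ji}$~\cite{KR}.

\begin{theorem}\label{t:positive}
Let $N$ be a connected manifold without boundary which is either a surface or an orientable $3$-manifold whose linking form omits $\frac12$. On any compact set $X\subset N$, piecewise equivalent systems are unitarily equivalent. Consequently, piecewise conjugate systems on $X$ have completely isometrically isomorphic tensor algebras.
\end{theorem}

\begin{proof}
Let $(W_g)$ be a cover for the systems $\sigma,\tau$. Let $K$ be a triangulation of $N$ if $N$ is a surface, and the dual complex of a triangulation otherwise. If $K$ is fine enough near $X$, we can label each vertex $v$ so that $X\cap\Delta\subset W_{g_v}$ for all closed cells $\Delta\ni v$. This labelling is not obstructed, by Proposition~\ref{p:surface} or Theorem~\ref{t:linking}. Proposition~\ref{p:admissible} gives an admissible map $u$ on a finite subcomplex containing $X$.

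Let $x\in X$ lie in a cell $\Delta$ of this subcomplex. For vertices $v,v'\in\Delta$, we have $\sigma_{g_v^{-1}g_{v'}(i)}(x)=\tau_{g_{v'}(i)}(x)=\sigma_i(x)$. Thus $i\mapsto\sigma_i(x)$ is constant on the blocks of $\cP(\Delta)$. If $u_{ji}(x)\ne0$, then $g_v^{-1}(j)$ and $i$ lie in one block, so $\tau_j(x)=\sigma_i(x)$.
\end{proof}

\subsection{Algebraic isomorphisms}

Call $x$ a \emph{fixed point} if $\sigma_i(x)=x$ for some $i$. For systems without fixed points, the following proposition is contained in~\cite[Theorem~5.6]{Bil}, which adapts an argument of Dor-On~\cite{Dor}. On many manifolds fixed points cannot be avoided, so we need a slight extension.

\begin{proposition}\label{p:algebraic}
Suppose that the fixed points of each of the $n$-variable systems $\sigma,\tau$ on $X$ form a nowhere dense set. If their tensor algebras, or their covariance algebras, are algebraically isomorphic, then the systems are unitarily equivalent after conjugation.
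\end{proposition}

\begin{proof}
Let $\cA$ be either algebra of $\sigma$, and put $I=\sum_i\fs_i\cA$. In the Fock representation, which is completely isometric on the tensor algebra~\cite{DK}, the $\fs_i$ are isometries with orthogonal ranges. Hence $I$ is a free right $\cA$-module on the $\fs_i$, and it is closed in the tensor algebra case. It is the kernel of the constant term homomorphism $\cA\to C(X)$, and $I/I^2$ is a free right $C(X)$-module on the $\fs_i$. We claim that $I$ is determined by the algebra structure of $\cA$.

A character $\chi$ is given by a point $x\in X$ and the vector $z=(\chi(\fs_i))_i$. Here $z_i=0$ unless $\sigma_i(x)=x$, and $\|z\|\le1$ in the tensor algebra case. All such pairs occur. Put $J=\ker\chi$.

Suppose that $x$ is not fixed. Then $J=C_0(X\setminus\{x\})+I$. Choose $f\in C(X)$ with $f(x)=1$ and $f(\sigma_i(x))=0$ for all $i$. We have $\fs_i=(1-f)\fs_i+\fs_i(f\circ\sigma_i)\in J^2$. Since $C_0(X\setminus\{x\})$ equals its own square, $J=J^2$.

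Suppose instead that $\sigma_i(x)=x$, and assume $\|z\|<1$ in the tensor algebra case. For small $t>0$, the formulas $f\mapsto f(x)1$ and $\fs_k\mapsto z_k1+t\delta_{ik}E_{12}$ define a representation of $\cA$ by upper triangular $2\times2$ matrices with both diagonal entries equal to $\chi$. It annihilates $J^2$ but not $\fs_i-z_i$. So $J\ne J^2$.

Scaling $z$, we see that the characters over fixed points form the pointwise closure of the set of characters with $J\ne J^2$. The complement of this closure is thus defined algebraically. Because non-fixed points are dense, the kernels of the characters in the complement intersect in $I$. This proves the claim.

We conclude as in~\cite{Bil}. An isomorphism matches the ideals $I$ and so induces an automorphism of $C(X)$. After conjugating $\tau$, this automorphism is the identity. The induced bimodule isomorphism of the quotients $I/I^2$ is a continuous invertible matrix function $v$ with
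\[
v(x)\operatorname{diag}\bigl(f(\sigma_i(x))\bigr)=\operatorname{diag}\bigl(f(\tau_j(x))\bigr)v(x)\qquad(f\in C(X)).
\]
As $v(x)$ intertwines two $*$-representations, so does its unitary part. Hence $v(v^*v)^{-1/2}$ is a unitary equivalence.
\end{proof}

\section{Realization by commuting homeomorphisms}\label{s:realization}

It remains to turn obstructed complexes into dynamical systems. Bilich excludes unwanted conjugations by adding isolated points to the space. Our space is prescribed, so we use the topology of the set of moving points instead.

\begin{proposition}\label{p:realization}
Let $X$ be a compact metric space and $d\ge2$. Suppose that $B_1,B_2,\ldots\subset X$ are pairwise disjoint copies of the closed $d$-ball, with diameters tending to zero, such that the corresponding open balls are open in $X$ and have dense union. Let $R=\{1\}$ or $R=\{1,2,\dots\}$. Suppose that $K_r\subset X\setminus\bigcup_kB_k$, for $r\in R$, are finite obstructed complexes with labels in $S_n$ and with pairwise disjoint open neighbourhoods $O_r$.

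Then there are pairwise piecewise equivalent systems $\tau^r$, for $r\in R\cup\{0\}$, each consisting of $n$ commuting homeomorphisms of $X$, whose tensor algebras are pairwise algebraically non-isomorphic, as are their covariance algebras. If $X$ is a smooth $d$-manifold and the balls are smoothly embedded in its interior, the maps can be chosen to be diffeomorphisms arbitrarily $C^\infty$-close to the identity.
\end{proposition}

\begin{proof}
\emph{The maps.} Let $\Omega_k$ be the open ball of $B_k$ with $k$ points removed. These open sets are connected and pairwise non-homeomorphic, and their union $\Omega$ is dense. Identify $B_k$ with the unit ball of $\R^d$, and choose a smooth function $f_k\ge0$ on $\R^d$ that is positive exactly on $\Omega_k$. Let $\psi_k$ be the time-one map of $V_k=f_k\,\partial/\partial x_1$. It has no periodic points in $\Omega_k$ and fixes the rest of $B_k$. For any integers $\nu_k$, the map that equals $\psi_k^{\nu_k}$ on each $B_k$ and the identity elsewhere is a homeomorphism of $X$, since the diameters tend to zero. All such maps commute.

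For $r\in R$ and $g\in S_n$, let $A_{r,g}$ be the union of the closed cells of $K_r$ that have no vertex labelled $g$. Then $\bigcap_gA_{r,g}=\emptyset$. So the open sets $X\setminus A_{r,\id}$ and $O_r\setminus A_{r,g}$, for $g\ne\id$, cover $X$. Shrink them to an open cover $(W_{r,g})_g$ whose closures lie in the respective sets.

Let $\cP_k$ be the orbit partition of the group generated by all $g^{-1}h$ such that, for some $r$, both $W_{r,g}$ and $W_{r,h}$ meet $B_k$. Number its blocks $1,\dots,\ell_k$, and let $\nu_k(i)$ be the number of the block containing $i$. On $B_k$ put
\[
\tau^0_i=\psi_k^{\nu_k(i)},\qquad\tau^r_j=\tau^0_{g^{-1}(j)}\quad\text{for any $g$ with }W_{r,g}\cap B_k\ne\emptyset.
\]
By the definition of $\cP_k$, the choice of $g$ does not matter. Outside the balls, let all maps be the identity. The cover $(W_{r,g})_g$ shows that $\tau^r$ is piecewise equivalent to $\tau^0$.

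In the smooth case, fix $k_0$ and scale $f_k$ so that $V_k$, extended by zero, has $C^{k+k_0}$-norm at most $2^{-k-k_0}$. Each of our maps is then the time-one map of a smooth vector field $\sum_k\nu_kV_k$ with $1\le\nu_k\le n$. These fields tend to zero in the $C^\infty$ topology as $k_0\to\infty$, uniformly in the choice of the $\nu_k$.

Each system has the nowhere dense fixed point set $X\setminus\Omega$. By Proposition~\ref{p:algebraic}, it remains to rule out a unitary equivalence $u$ from $\tau^q$ to $\varphi^{-1}\tau^r\varphi$, where $q\ne r$ and $\varphi$ is a homeomorphism. By symmetry, we may assume $r\in R$.

\emph{Removing the conjugation.} Every row and column of $u(x)$ has a nonzero entry. Therefore
\begin{equation}\label{e:sets}
\{\tau^q_i(x):i\in\bar n\}=\{\varphi^{-1}\tau^r_j\varphi(x):j\in\bar n\}\qquad(x\in X).
\end{equation}
It follows that $\varphi(\Omega)=\Omega$. The $\Omega_k$ are the components of $\Omega$, so $\varphi(\Omega_k)=\Omega_k$ for every $k$.

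For $x\in\Omega_k$, the left side of~\eqref{e:sets} consists of the distinct points $\psi_k(x),\dots,\psi_k^{\ell_k}(x)$. By connectedness, $\varphi^{-1}\psi_k\varphi=\psi_k^p$ on $\Omega_k$ for a single $p\ge1$. The right side then contains $\psi_k^{p\ell_k}(x)$, which forces $p=1$. Thus $\varphi^{-1}\tau^r\varphi=\tau^r$, and $u$ is a unitary equivalence from $\tau^q$ to $\tau^r$.

\emph{Admissibility.} Let $x$ lie in a closed cell $\Delta$ of $K_r$. If $g$ labels no vertex of $\Delta$, then $x\in A_{r,g}$, so $x\notin\overline{W_{r,g}}$. Hence $x$ has a neighbourhood $O\subset O_r$ that meets $W_{r,g}$ only when $g$ labels a vertex of $\Delta$. For $r'\ne r$, it meets $W_{r',g}$ only when $g=\id$.

Suppose that $B_k\subset O$. Then $\cP_k\preceq\cP(\Delta)$. On $B_k$ we have $\tau^q=\tau^0$ and $\tau^r_{g(i)}=\tau^0_i$, where $g$ labels a vertex of $\Delta$. For $y\in\Omega_k$, the points $\tau^0_i(y)$ and $\tau^0_{i'}(y)$ coincide only if $i,i'$ lie in one block of $\cP_k$. Therefore
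\[
u(y)\in U_g\rmU(\cP_k)\subset\rmU(\Delta).
\]
The point $x$ lies in the closure of $\Omega$ but in no $B_k$, and the diameters tend to zero. So $x$ is a limit of such points $y$, and $u(x)\in\rmU(\Delta)$. Thus $u|_{K_r}$ is admissible, contrary to Proposition~\ref{p:admissible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Algebraic isomorphism of tensor algebras always implies piecewise conjugacy~\cite[Theorem~3.22]{DK}. In case (a), piecewise conjugacy implies completely isometric isomorphism by~\cite[Theorem~3.25]{DK}. In cases (b) and (c), the same follows from Theorem~\ref{t:positive}. Indeed, a compact manifold embeds in its own interior, and one of dimension at most one embeds in the plane.

Now assume that (a), (b) and (c) all fail, so that $n\ge4$ and $\dim M\ge3$. If $M$ is an orientable $3$-manifold, then Theorem~\ref{t:orientable} gives a finite two-dimensional obstructed complex $K_1$ in its interior.

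If $M$ is a non-orientable $3$-manifold, an open tubular neighbourhood of an orientation-reversing simple closed curve in its interior is the product of an open M\"obius band with $\R$. It contains infinitely many disjoint open copies of itself. If $\dim M\ge4$, then each of infinitely many disjoint charts contains an embedded open solid Klein bottle, because the M\"obius band embeds in $\R^3$. In both cases, Theorem~\ref{t:klein} gives finite two-dimensional obstructed complexes $K_1,K_2,\dots$ with pairwise disjoint open neighbourhoods.

Each $K_r$ is nowhere dense in $M$. Since their neighbourhoods are disjoint, so is their union. Go through a countable base of nonempty open subsets of $\operatorname{int}M\setminus\overline{\bigcup_rK_r}$. Whenever a basic set misses all balls chosen so far, choose the next coordinate ball $B_k$ inside it, with diameter less than $1/k$, and smooth if $M$ is. The open balls have dense union. There are infinitely many, since the closed balls miss $K_1$. Proposition~\ref{p:realization} completes the proof.
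\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The statement about $\R^3$ is a case of Theorem~\ref{t:positive}.

By Theorem~\ref{t:klein}, $\R^4$ contains a finite two-dimensional obstructed complex. Place copies $K_1,K_2,\dots$ of it in pairwise disjoint open balls that shrink to the origin. The set $A=\{0\}\cup\bigcup_rK_r$ is compact and nowhere dense. Let $(x_k)$ be a sequence in $A$ all of whose tails are dense in $A$. Choose pairwise disjoint flat closed $2$-discs $B_k\subset\R^4\setminus A$, with $B_k$ inside the ball of radius $1/k$ about $x_k$.

The set $X=A\cup\bigcup_kB_k$ is compact, and it has dimension two by the countable closed sum theorem. Each disc is open in $X$, and the open discs have dense union. Proposition~\ref{p:realization}, with $d=2$, gives the required systems.
\end{proof}

\end{document}
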